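\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsthm}
\newcounter{parag}
\newcommand{\sect}[1]
{\refstepcounter{parag}
\begin{center} { \bf\S\,\theparag. #1} \end{center}}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[parag]
\theoremstyle{definition}
\newtheorem*{prf}{Proof}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\noindent{UDC 512.542}

\begin{center}\textbf{Spectra of almost simple and quasisimple\\ symplectic and orthogonal groups}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Introduction}\end{center}

For a subset $Y$ of a finite group, the \textit{spectrum} $\omega(Y)$ is the set of orders of the elements of $Y$.
This paper determines the spectrum of every almost simple group whose socle is one of the simple groups
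$PSp_{2n}(q)$ with $n\geqslant2$, $\Omega_{2n+1}(q)$ with $n\geqslant3$, and $P\Omega^\pm_{2n}(q)$ with
$n\geqslant4$. No restriction is placed on the field or on the automorphisms. We also determine the spectra of the
spin and half-spin groups. Apart from finitely many exceptional covers, which we do not treat, this completes the
description for the quasisimple symplectic and orthogonal groups.

Buturlakin \cite{But10} found the spectra of the simple groups above, of $Sp_{2n}(q)$ and $\Omega^\pm_{2n}(q)$, and
of the special orthogonal groups in odd characteristic; see \cite[Lemma 2.3]{Gr16} for corrections. His work rests
on the description of maximal tori in \cite{BG07}. Buturlakin and Grechkoseeva \cite{BG23} named almost simple groups
as the next goal and treated diagonal extensions of the linear and unitary groups, $E_6(q)$ and ${}^2E_6(q)$. The
inverse-transpose coset in odd characteristic is treated in \cite{Gr17}. For symplectic and orthogonal socles,
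Zvezdina \cite{Zv} and Grechkoseeva \cite{Gr16,Gr18} decided which almost simple groups have the same spectrum as
the socle. They use reductions for field automorphisms and information on outer cosets, so individual cases of our
formulas may be found in their papers. Graph extensions of exceptional groups are the subject of the announcement
\cite{Gr25}, whose results I have not seen; it may overlap with Theorem~\ref{t:tri}. The maximal tori of
$Spin^\pm_{2n}(q)$, and hence the semisimple orders in these groups, are due to Zavarnitsine \cite{Zav14}. To my
knowledge, no complete description was available for the almost simple groups or for the spin groups.

The spectrum of an almost simple group is the union of the spectra of the cosets of its socle. Shintani descent
reduces each coset to a coset without a field part (Theorem~\ref{t:desc}). Theorems~\ref{t:sp}--\ref{t:tri} deal
with all nontrivial cosets of this kind, and Corollary~\ref{c:main} assembles the answer. The spin groups are
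treated in Theorem~\ref{t:spin}.

We say that a list of numbers \textit{describes} $Y$ if the list lies in $\omega(Y)$ and every element of
$\omega(Y)$ divides one of its members. For a group $G$, the shortest such list is the set $\mu(G)$ of orders maximal
under divisibility. Theorem~\ref{t:size} shows that our lists are optimal up to a polynomial. As a consequence,
$\mu(G)$ can be generated in time polynomial in its length. For simple groups of Lie type the bound known before was
quasipolynomial \cite{But21}.

\sect{Preliminary information and results}

Throughout, $q$ is a power of a prime $p$. Round and square brackets around integers denote the greatest common
divisor and the least common multiple, and $(m)_2$ is the $2$-part of $m$. Signs are identified with $\pm1$. We write
$\langle d_1,\dots,d_s\rangle$ for $[d_1,\dots,d_s]/2$ if all $d_i$ are even and have the same $2$-part, and for
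$[d_1,\dots,d_s]$ otherwise.

A \textit{signed partition} is a multiset $\pi=\{(n_1,\varepsilon_1),\dots,(n_s,\varepsilon_s)\}$, possibly empty,
with $n_i>0$ and $\varepsilon_i=\pm$. A part is called even or odd according to its size $n_i$. Put
$$|\pi|=\sum n_i,\quad \sgn\pi=\prod\varepsilon_i,\quad N_i=q^{n_i}-\varepsilon_i,\quad L(\pi)=[N_1,\dots,N_s].$$
Adding a part to $\pi$ gives $\pi+(m,\epsilon)$. In all lists, $k$ runs over the positive integers,
$$l=p^{k-1}+1,$$
and $\pi$ runs over the signed partitions satisfying the stated conditions.

\begin{lemma}{\rm\cite{Tes}}\label{l:unip}
The largest order of a unipotent element of a simple algebraic group in characteristic $p$, and of the
corresponding finite group, is the least power of $p$ exceeding the height of the highest root.
\end{lemma}

For odd $q$ it follows that $GL_r(q)$, $GU_r(q)$ and $Sp_r(q)$ have an element of order $p^k$ exactly when
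$r\geqslant l$. An orthogonal group of dimension $r$ has one exactly when $r\geqslant l+1$.

Let $\overline G$ be a simply connected simple group of type $B_n$, $C_n$ or $D_n$ over $\overline F_p$, with center
$Z$. For $p=2$ we use $C_n$ in place of $B_n$. Let $\Gamma$ be the group of standard graph automorphisms of
$\overline G$, and $\varphi$ the standard $p$-power map. For type $C_2$ with $p=2$, let $\varphi$ be instead the
exceptional isogeny whose square is that map. Form the abstract groups $A=\langle\varphi\rangle\times\Gamma$ and
$X=\overline G\rtimes A$. Let $\deg\colon X\to\mathbb Z$ be the homomorphism that sends $\varphi$ to $1$ and is zero
on $\overline G\Gamma$. For $a\in A$ of positive degree, put $S(a)=\overline G_aZ/Z$, where $\overline G_a$ is the
group of fixed points. Each of our socles has the form $S=S(a)$, and $\Aut S=C_{X/Z}(a)/\langle a\rangle$
\cite[Theorem 2.5.4]{GLS}.

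For $b\in C_A(a)$ and $z\in Z$, let $C(a,b,z)$ be the image in $C_{X/Z}(a)/\langle a\rangle$ of the set
$$\{bg\mid g\in\overline G,\ (g^a)^{-1}g=z\}=\{y\in\overline Gb\mid [a,y]=z\}.$$
By the Lang--Steinberg theorem this is a coset of $S(a)$, and every coset arises in this way.

The next theorem is a form of Shintani descent. Its use for element orders goes back to Zavarnitsine \cite{Zav06}
and Grechkoseeva \cite{Gr16,Gr17,Gr18}. The argument with pairs follows Deshpande's approach as presented in
\cite[\S2]{Har}. We keep track of a commutator in order to identify the coset.

\begin{theorem}\label{t:desc}
Let $a,b\in A$ commute, $f=\deg a>0$, $j=\deg b$, and $e=(f,j)=\alpha f+\beta j$ with
$\alpha,\beta\in\mathbb Z$. Put $a_0=a^\alpha b^\beta$ and $b_0=a^{-j/e}b^{f/e}\in\Gamma$. Then
$$\omega(C(a,b,z))=\frac fe\cdot\omega(C(a_0,b_0,z)).$$
If $b_0\neq1$, then $a_0$ may be replaced by $\varphi^e$. The set $\omega(C(a,b,z))$ depends on $z$ only modulo
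$[Z,a][Z,b]$.
\end{theorem}

\begin{prf}
Let $P(a,b,z)$ be the set of pairs $(x,y)\in\overline Ga\times\overline Gb$ with $[x,y]=z$. For such a pair,
$\langle x,y\rangle Z/Z$ is abelian. Its subgroup of degree zero is finitely generated and periodic, so it has a
finite order $t(x,y)$. The order of $y$ modulo $\langle x\rangle Z$ is $(f/e)\,t(x,y)$. By the Lang--Steinberg
theorem $x$ is conjugate to $a$ under $\overline G$, and this conjugation fixes $z$. Hence
$$\omega(C(a,b,z))=(f/e)\cdot\{t(x,y)\mid(x,y)\in P(a,b,z)\}.$$

The maps $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(yx,y)$ preserve both $[x,y]$ and $\langle x,y\rangle$. They are
bijections of $P(a,b,z)$ onto $P(a,ab,z)$ and $P(ba,b,z)$. The corresponding transformations of $(a,b)$ generate the
action of $SL_2(\mathbb Z)$, and $(a_0,b_0)$ lies in the orbit of $(a,b)$. Since $\deg a_0=e$ and $\deg b_0=0$, the
formula follows.

If $b_0\neq1$, then $C_\Gamma(b_0)=\langle b_0\rangle$. So $a_0b_0^i=\varphi^e$ for some $i$, and
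$(\varphi^e,b_0)$ lies in the same orbit. Finally, multiplying $x$ and $y$ by elements of $Z$ leaves $t(x,y)$
unchanged and multiplies $[x,y]$ by an arbitrary element of $[Z,a][Z,b]$. The theorem is proved.
\end{prf}

\sect{Elements of symplectic and orthogonal groups}

In this section $q$ is odd. We use the following facts without comment. For odd $m$ we have
$(q^m-\epsilon)_2=(q-\epsilon)_2$, and $(q-1)_2\neq(q+1)_2$. For even $m$ we have $(q^m+1)_2=2$ and
$(q^m-1)_2\geqslant2(q\pm1)_2$.

Let $M(\pi)$ be the least common multiple of $2$, the numbers $2N_i$ with $n_i$ odd, and the numbers $N_i$ with $n_i$
even. Call $\pi$ \textit{uniform} if it is nonempty and all its parts are odd and have the same sign. Call $\pi$
\textit{special} if $\pi=\{(m,+)\}$ with $m$ even. Put
$$\Delta(\pi)=\begin{cases}L(\pi)&\text{if $\pi$ is uniform},\\ L(\pi)/2&\text{if $\pi$ is special},\\
M(\pi)&\text{otherwise}.\end{cases}$$

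\begin{lemma}\label{l:mono}
The number $\Delta(\pi)$ divides $M(\pi)$, and it is a multiple of $L(\pi)$ unless $\pi$ is special. Adding a part
replaces each of $L$, $M$, $\Delta$ by a multiple. For a suitable sign $\epsilon$, the number $[4,M(\pi)]$ divides
$\Delta(\pi+(1,\epsilon))$.
\end{lemma}

\begin{prf}
The first two assertions follow from the definitions. For the last, if $\pi$ is empty, take $4\mid q-\epsilon$.
Otherwise choose $\epsilon$ so that $\pi+(1,\epsilon)$ is not uniform.
\end{prf}

Let $V$ be a nondegenerate symplectic or orthogonal space over $F_q$. Up to a scalar factor, a similarity of $V$ has
multiplier $\lambda$, where $\lambda$ is $1$ or a fixed nonsquare. An orthogonal similarity in dimension $2n$ is
\textit{proper} if its determinant is $\lambda^n$. For symplectic $V$ we need only $\lambda\neq1$, and in odd
dimension only elements of $SO(V)$.

For a part $(m,\epsilon)$, let $K$ be $F_{q^m}\oplus F_{q^m}$ if $\epsilon=+$ and $F_{q^{2m}}$ if $\epsilon=-$. Let
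$x\mapsto\bar x$ be the involution of $K$ over $F_{q^m}$. The form $\operatorname{Tr}_{K/F_q}(cx\bar y)$, where $c$
is a unit with $\bar c=\pm c$, makes $K$ an orthogonal space of sign $\epsilon$ or a symplectic space. A
\textit{block} of type $(m,\epsilon)$ is the multiplication by some $\xi\in K$ with $\xi\bar\xi=\lambda$. Its
\textit{level} $d$ is the order of $\xi$ if $\lambda=1$, and the order of $\xi^2/\lambda$ otherwise.

The elements of norm $1$ in $K$ form a cyclic group of order $N=q^m-\epsilon$. So for $\lambda=1$ the level is an
arbitrary divisor of $N$. In this case the spinor norm of the block is trivial exactly when $N/d$ is even
\cite[Lemma 3.4]{But10}. For $\lambda\neq1$ we have
$(\xi^2/\lambda)^{N/2}=\lambda^{-(q^m-1)/2}=(-1)^m$, and $\xi$ may be multiplied by any element of norm $1$. So the
levels are exactly the divisors $d$ of $N$ with
\begin{equation}\label{e:par}N/d\equiv m\pmod2.\end{equation}

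An orthogonal sum of blocks has a type $\pi$. It acts on a space of dimension $2|\pi|$, of sign $\sgn\pi$ in the
orthogonal case. If the levels are $d_1,\dots,d_s$, then its projective order is
\begin{equation}\label{e:ord}
\langle d_1,\dots,d_s\rangle\ \text{ for }\lambda=1,\qquad 2\langle d_1,\dots,d_s\rangle\ \text{ for }\lambda\neq1.
\end{equation}
Indeed, the only scalar isometries are $\pm1$, and an odd power of a similarity with nonsquare multiplier is not
scalar.

The next lemma is the usual primary decomposition (cf.\ \cite{Wall}).

\begin{lemma}\label{l:dec}
Let $g=hu$ be a similarity with semisimple part $h$ and unipotent part $u$. Then $h$ is an orthogonal sum of blocks
and a residual summand. The latter is the identity on a line if $\dim V$ is odd, acts on a plane with eigenvalues
$\pm\sqrt\lambda$ if $g$ is improper, and is absent otherwise. Residual planes of both signs exist.

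If $|u|=p^k$, then one of the following holds:
\begin{itemize}
\item[{\rm(A)}] there are $l$ equal blocks, of some type $(m,\epsilon)$;
\item[{\rm(B)}] $\lambda=1$ and one of the spaces $\ker(h\mp1)$ has dimension at least $l+1$; or $\lambda\neq1$ and
$\ker(h^2-\lambda)$ has dimension over $F_{q^2}$ at least $l$ for symplectic $V$, and at least $l+1$ for orthogonal
$V$.
\end{itemize}
Apart from the residual summand, the spaces in {\rm(B)} consist of blocks of size $1$ and level $1$ or $2$ if
$\lambda=1$, and of blocks of size $2$ and level $1$ if $\lambda\neq1$. Conversely, a sum of $l$ equal blocks
commutes with an isometry of order $p^k$.
\end{lemma}

\begin{prf}
The adjoint of $h$ is $\lambda h^{-1}$, so $F_q[h]$ is a semisimple algebra with involution. Its indecomposable
summands split $V$ into an orthogonal sum of $u$-invariant subspaces. A summand with nontrivial involution is one of
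the algebras $K$. The corresponding subspace is a Hermitian or skew-Hermitian space of some rank $r$ over $K$. An
orthogonal basis splits it into $r$ equal blocks, and its isometry group is $GL_r(q^m)$ or $GU_r(q^m)$.

The involution is trivial exactly on $\ker(h^2-\lambda)$. For $\lambda=1$ this is the sum of two eigenspaces, which
we split into planes and at most one line each. For $\lambda\neq1$ it is a space over $F_{q^2}$. Its form is the trace
of an $F_{q^2}$-form of the same kind, preserved by $u$. We split it into $F_{q^2}$-planes and at most one
$F_{q^2}$-line. On that line $h$ is improper, and the discriminant of the form $\operatorname{Tr}(cxy)$ takes both
values as $c$ varies. Blocks are proper, so the determinant decides which residual summand occurs. The remaining
assertions follow from Lemma~\ref{l:unip}.
\end{prf}

\begin{lemma}\label{l:max}
Consider the sums of blocks of a fixed nonempty type $\pi$.
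\begin{itemize}
\item[$1)$] If $\lambda\neq1$, then $2[d_1,\dots,d_s]$ divides $M(\pi)$ and $2\langle d_1,\dots,d_s\rangle$ divides
$\Delta(\pi)$. Both bounds are attained.
\item[$2)$] If $\lambda=1$, there is a sum with nontrivial spinor norm such that $[d_1,\dots,d_s]=L(\pi)$ and the
largest $(d_i)_2$ occurs only once.
\end{itemize}
\end{lemma}

\begin{prf}
1) By (\ref{e:par}), the largest level is $N_i$ for odd $n_i$ and $N_i/2$ for even $n_i$, and the other levels divide
it. This proves the assertion on $M$. If $\pi$ is uniform, all levels are even and have the same $2$-part, so
$2\langle d_1,\dots,d_s\rangle=[d_1,\dots,d_s]$. If $\pi$ is special, then $d_1$ is any divisor of the even number
$N_1/2$, and $2\langle d_1\rangle=[2,d_1]$. In the other cases take the largest levels. If they are all even with
the same $2$-part, then $s\geqslant2$ and some $n_j$ is even, and we halve $d_j$. This gives $M(\pi)$.

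2) Take $d_i=N_i$ for one $i$ with $(N_i)_2$ largest, and $d_j=N_j/2$ for $j\neq i$.
\end{prf}

In case (A) we shall \textit{reduce} $h$ by deleting $l-1$ of the equal blocks. This lowers $|\pi|$ by $(l-1)m$ and
does not change the set of levels. Since $l$ is even, we have
\begin{equation}\label{e:room}
\begin{aligned}
&(l-1)m\geqslant l/2+1&&\text{unless }(l,m)=(2,1),\\
&(l-1)m>l&&\text{if }m\geqslant2\text{ and }(l,m)\neq(2,2).
\end{aligned}
\end{equation}
A type that has become too small can be enlarged by one part of either sign, by Lemma~\ref{l:mono}.

\sect{Spectra of almost simple groups}

\begin{theorem}\label{t:sp}
Let $q$ be odd and $n\geqslant2$. The outer diagonal coset of $PSp_{2n}(q)$ is described by the numbers
\begin{itemize}
\item[$1)$] $\Delta(\pi)$, where $|\pi|=n$;
\item[$2)$] $p^k\Delta(\pi+(1,\pm))$, where $|\pi|=n-l$.
\end{itemize}
\end{theorem}

\begin{prf}
The coset is the image of the similarities with $\lambda\neq1$. By (\ref{e:ord}) and Lemma~\ref{l:max}, the numbers
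in 1) are projective orders. For 2), take a sum of type $\pi+(1,\pm)$ of projective order $\Delta(\pi+(1,\pm))$.
Repeat its last block $l$ times and multiply by a commuting isometry of order $p^k$.

Now let $g=hu$ be any such similarity. If $u=1$, its projective order divides a number in 1). Let $|u|=p^k$. In case
(A) with $m=1$, reduction shows that the order divides a number in 2). In case (A) with $m\geqslant2$ we reduce $h$,
and in case (B) we delete $l/2$ blocks of size $2$ and level $1$. Either way the projective order of $h$ divides
$M(\pi)$ for some $\pi$ with $|\pi|\leqslant n-l$. Lemma~\ref{l:mono} finishes the proof.
\end{prf}

\begin{theorem}\label{t:orth}
Let $q$ be odd, with $n\geqslant3$ in {\rm(a)} and $n\geqslant4$ in {\rm(b)--(e)}. In {\rm(c)--(e)} we consider the
projective images of similarities of a $2n$-dimensional orthogonal space of sign $\varepsilon$.
\begin{itemize}
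\item[{\rm(a)}] The set $SO_{2n+1}(q)\setminus\Omega_{2n+1}(q)$ is described by
\begin{itemize}
\item[$1)$] $L(\pi)$, where $|\pi|=n$;
\item[$2)$] $p^kL(\pi)$, where $|\pi|=n-l/2>0$.
\end{itemize}
\item[{\rm(b)}] If $4\mid q^n-\varepsilon$, then $PSO^\varepsilon_{2n}(q)\setminus P\Omega^\varepsilon_{2n}(q)$ is
described by
\begin{itemize}
\item[$1)$] $(q^n-\varepsilon)/2$;
\item[$2)$] $L(\pi)$, where $|\pi|=n$, $\sgn\pi=\varepsilon$ and $\pi$ has at least two parts;
\item[$3)$] $p^kL(\pi)$, where $|\pi|=n-1-l/2>0$;
\item[$4)$] $p[q\pm1,L(\pi)]$, where $|\pi|=n-2$ and $\sgn\pi=\varepsilon$.
\end{itemize}
\item[{\rm(c)}] The proper similarities with nonsquare multiplier are described by
\begin{itemize}
\item[$1)$] $\Delta(\pi)$, where $|\pi|=n$ and $\sgn\pi=\varepsilon$;
\item[$2)$] $p^k\Delta(\pi+(1,\pm))$, where $|\pi|=n-l$ and $\sgn\pi=\varepsilon$;
\item[$3)$] $p\,\Delta(\pi+(2,-))$, where $|\pi|=n-4$ and $\sgn\pi=\varepsilon$.
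\end{itemize}
\item[{\rm(d)}] The improper similarities with square multiplier are described by
\begin{itemize}
\item[$1)$] $L(\pi)$, where $|\pi|=n-1$;
\item[$2)$] $p^k[2,L(\pi)]$, where $|\pi|=n-1-l/2$.
\end{itemize}
\item[{\rm(e)}] The improper similarities with nonsquare multiplier are described by
\begin{itemize}
\item[$1)$] $M(\pi)$, where $|\pi|=n-1$;
\item[$2)$] $p^kM(\pi+(1,\pm))$, where $|\pi|=n-1-l$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{prf}
In each case we first realize the listed numbers and then bound the order of an arbitrary $g=hu$. For $u=1$ the
bound is immediate from (\ref{e:ord}) and Lemmas~\ref{l:dec} and~\ref{l:max}, so in the second step we assume
$|u|=p^k$. Recall that unipotent elements have trivial spinor norm. A sum of $l$ equal blocks has sign $+$, and for
$\lambda=1$ it also has trivial spinor norm.

(a) Take the element of Lemma~\ref{l:max}(2). Add the identity on a line for 1), or an element of order $p^k$ in
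dimension $l+1$ for 2).

Conversely, $h\neq1$ since $g\notin\Omega_{2n+1}(q)$. In case (A) reduce $h$, and in case (B) delete $l/2$ blocks
from the large eigenspace. If its eigenvalue is $-1$, its dimension is even, so one of its blocks remains. Thus $|h|$
divides $L(\pi)$ for some $\pi$ with $0<|\pi|\leqslant n-l/2$.

(b) Here $-1\in\Omega^\varepsilon_{2n}(q)$, so we deal with the elements of nontrivial spinor norm. The element of
Lemma~\ref{l:max}(2) gives 1) and 2). Adding an element of order $p^k$ on a space of dimension $l+2$ and suitable
sign gives 3). For 4), add two equal blocks of type $(1,\epsilon)$ and multiply by a commuting isometry of order $p$.
Give these blocks the level $q-\epsilon$ if $(q-\epsilon)_2\neq(L(\pi))_2$, and $(q-\epsilon)/2$ otherwise. The levels
then have different $2$-parts, and their least common multiple is $[q-\epsilon,L(\pi)]$.

Conversely, $h\neq\pm1$. In case (B) we may replace $g$ by $-g$ and assume that the eigenvalue is $1$. The eigenspace
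has even dimension, and deleting $l/2+1$ of its blocks leads to 3). In case (A), reduction and (\ref{e:room}) lead
to 3) unless $(l,m)=(2,1)$. That case leads to 4).

(c) The numbers 1) and 2) are realized as in Theorem~\ref{t:sp}. For 3), double the block of type $(2,-)$.

Conversely, case (A) with $m=1$ leads to 2). In case (B) the dimension over $F_{q^2}$ is even, and we delete $l/2+1$
blocks of size $2$ and level $1$. In case (A) with $m\geqslant2$ we reduce $h$. Unless we are in case (A) with
$l=m=2$, the resulting type has size less than $n-l$. We enlarge it to $\pi$ with $|\pi|=n-l$ and
$\sgn\pi=\varepsilon$. The projective order of $h$ divides $M(\pi)$, and Lemma~\ref{l:mono} leads to 2). Let
$l=m=2$. If $\epsilon=+$, the reduced type already has size $n-l$ and sign $\varepsilon$, and the same argument
applies. If $\epsilon=-$, we get 3).

(d) We may take $\lambda=1$. Both $1$ and $-1$ are eigenvalues, so the projective order of $h$ is
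$[2,d_1,\dots,d_s]$. For 1), take blocks of levels $N_i$ and a residual plane. For 2), take such blocks, $-1$ on a
line, and an element of order $p^k$ in dimension $l+1$. The form on the plane or line can be chosen to give $V$
either sign.

Conversely, reduce $h$ in case (A) and delete $l/2$ blocks from the eigenspace in case (B). This leaves
$[2,d_1,\dots,d_s]$ unchanged and gives a type of size at most $n-1-l/2$.

(e) On the residual plane $h^2/\lambda=1$. So the projective order of $h$ is $2[d_1,\dots,d_s]$, and the plane can be
chosen to give $V$ either sign. The proof of Theorem~\ref{t:sp} now applies with $n-1$ in place of $n$ and $M$ in
place of $\Delta$. The theorem is proved.
\end{prf}

\begin{theorem}\label{t:even}
Let $q$ be even and $n\geqslant4$. Then $\omega(GO^\varepsilon_{2n}(q)\setminus\Omega^\varepsilon_{2n}(q))$ is the set
of even elements of $\omega(Sp_{2n}(q))$. It is described by the numbers $2^kL(\pi)$ with $|\pi|=n-r_k$, where
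$r_1=1$ and $r_k=2^{k-2}+1$ for $k\geqslant2$.
\end{theorem}

\begin{prf}
By \cite[Corollary 3]{But10}, the even elements of $\omega(Sp_{2n}(q))$ are the even divisors of the listed numbers.
Let $2^kd$ be one of them, with $d$ odd. Then $Sp_{2n-2r_k}(q)$ has an element of order $d$. Let $g$ be its
orthogonal sum with a regular unipotent element of $Sp_{2r_k}(q)$, which is a single Jordan block of order $2^k$.
Then $|g|=2^kd$, and the fixed space of $g$ has odd dimension.

Every element of $Sp_{2n}(q)$ lies in a subgroup $GO^+_{2n}(q)$ or $GO^-_{2n}(q)$ \cite[Theorem 2]{Dye}, and the
elements of $\Omega^\pm_{2n}(q)$ have fixed spaces of even dimension. So $g$ lies in the outer coset for one of the
two signs. By Theorem~\ref{t:desc}, the two outer cosets have the same spectrum. The reverse inclusion holds because
$GO^\varepsilon_{2n}(q)\leqslant Sp_{2n}(q)$. The theorem is proved.
\end{prf}

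\begin{theorem}\label{t:tri}
Let $\tau\in\Gamma$ be a triality automorphism of $S=P\Omega_8^+(q)$. The coset $\tau S$ is described by the numbers
\begin{itemize}
\item[$1)$] $3(q^2-1)$ and $[3,q^2\pm q+1]$;
\item[$2)$] $3p(q\pm1)$;
\item[$3)$] $24$ if $p=2$, $27$ if $p=3$, and $75$ if $p=5$.
\end{itemize}
\end{theorem}

\begin{prf}
Let $\sigma$ be the standard $q$-power map of $\overline G=Spin_8$. Since $C_Z(\tau)=1$, an element
$g\in\tau\overline G_\sigma$ has the same order as its image in $\tau S$, namely $3|g^3|$.

We first realize the listed numbers. The subgroup $\langle\tau\rangle\times G_2(q)$ gives $[3,q^2\pm q+1]$, $24$ and
$75$. The three end nodes of the Dynkin diagram and the highest root give a subgroup
$SL_2^4/\langle(-1,-1,-1,-1)\rangle$. Here $\tau$ permutes the first three factors and centralizes the last. The cube
of $\tau(y,1,1,y')$ is $(y,y,y,y'^3)$. For $p\neq3$ take $|y|=q\pm1$ and $|y'|=p$, and for $p=3$ interchange these
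orders. This gives $3p(q\pm1)$.

Next choose $\epsilon$ with $3\nmid q+\epsilon$, and take tori of $SL_2$ on which $\sigma$ acts as the powers
$\epsilon q$ and $-\epsilon q$. In them choose $y$ and $y'$ whose orders are the odd parts of $q-\epsilon$ and
$q+\epsilon$. For odd $q$, choose in the same tori $c$ and $c'$ of orders $2(q-\epsilon)_2$ and $2(q+\epsilon)_2$, so
that $c^\sigma=-c$ and $c'^\sigma=-c'$. For even $q$ put $c=c'=1$. Then $\tau(cy,c,c,c'y')$ is fixed by $\sigma$, and
its cube has order $q^2-1$.

Let $p=3$. Let $x_1,\dots,x_4$ be the root elements with parameter $1$ for $e_1-e_2$, $e_2-e_3$, $e_3-e_4$,
$e_3+e_4$. Replacing $\tau$ by its inverse if necessary, assume $x_1^\tau=x_3$. For $g=\tau x_1x_2$ we have
$$g^3=x_4x_2x_3x_2x_1x_2=x_4\cdot x_2x_3x_2^{-1}\cdot x_2^2x_1x_2^{-2}.$$
Grade the natural module by placing the weight vectors $v_{-1}$; $v_{-2},v_{-3}$; $v_{\pm4}$; $v_3,v_2$; $v_1$ in
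degrees $0,\dots,4$. Each of the three factors is $1$ plus an operator of degree $1$. Let $E$ be the sum of these
operators, and write $x_2v_{-2}=v_{-2}+\kappa v_{-3}$ with $\kappa=\pm1$. Then
$$Ev_{-1}=\pm(v_{-2}+2\kappa v_{-3}),\qquad E^2v_{-1}=\pm2v_4\pm v_{-4},$$
and $v_2$ has coefficient $\pm2$ in $E^3v_{-1}$. So $(g^3-1)^3\neq0$, and $|g|=27$ by Lemma~\ref{l:unip}.

Now let $g\in\tau\overline G_\sigma$ be arbitrary. Let $B=TU$ be the standard Borel subgroup and $T_1=C_T(\tau)$. Then
$T=T_1[T,\tau]$, and $T_1$ is a maximal torus of $C_{\overline G}(\tau)=G_2$. Identify $T_1$ with the diagonal torus
of the long root subgroup $SL_3$ of $G_2$. The Weyl group $W_1$ of $G_2$ is $Sym_3\times\{\pm1\}$, and it is the
centralizer of $\tau$ in the Weyl group of $\overline G$. The roots of $\overline G$ fixed by $\tau$ restrict to the
long roots $t_i/t_j$, and the others restrict to the short roots $t_i^{\pm1}$. The fixed roots are trivial on
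$[T,\tau]$, so $T_1\cap[T,\tau]$ consists of scalars.

By \cite[Theorem 7.2]{St}, $g$ normalizes a Borel subgroup $B'$. Conjugating $B'$ to $B$ takes $g$ into a coset
$\tau tU$ with $t\in T$. The class of $t$ modulo $[T,\tau]$ depends only on $(g,B')$, and we may assume $t\in T_1$.
The class attached to $(g,B'^\sigma)$ is that of $t^q$. On the other hand, conjugate $(B',B'^\sigma)$ to $(B,B^w)$.
As $g$ normalizes both subgroups, $BwB=Bw^\tau B$. So $w\in W_1$, and $w$ has a representative in $G_2$. Hence $g$ is
taken into $\tau T(U\cap U^w)$, and the class attached to $(g,B'^\sigma)$ is also that of $t^{w^{-1}}$. After
renaming $w$,
$$t^q=\zeta t^w,\qquad w\in W_1,\quad\zeta^3=1.$$
Put $x=t^3$, so that $x^q=x^w$. The semisimple part of $g^3$ is conjugate to $x$. Let $u$ be its unipotent part.

If $w^2=1$, then $|x|$ divides $q^2-1$. Otherwise, for some $Q=\pm q$ and some cube root of unity $\eta$, we have
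$t_{i+1}=\eta t_i^Q$ in a suitable cyclic order. From $t_1t_2t_3=1$ we get $t_i^{1+Q+Q^2}=\eta^{-2-Q}$, and this is
$1$ when $Q\equiv1\pmod3$. Thus $3|x|$ divides $[3,Q^2+Q+1]$. This settles the case $u=1$.

Let $u\neq1$. Then some root is trivial on $x$. Up to $W_1$, the element $x$ is $\diag(\theta,\theta^{-1},1)$ or
$\diag(\theta,\theta,\theta^{-2})$. Now $x^q=x^w$ gives $\theta^q=\theta^{\pm1}$. So $|g|$ divides $3p(q\pm1)$ if
$|u|=p$. By Lemma~\ref{l:unip}, it remains to show that $|u|>p$ forces $x=1$.

Suppose $p\neq3$. The semisimple part of $g$ is conjugate to $\tau t$ by the Schur--Zassenhaus theorem. So $u$ is
conjugate into $C_{\overline G}(\tau t)$, which is connected and reductive \cite[Theorem 8.2]{St} and has maximal
torus $T_1$. Its roots are among the long roots trivial on $t$ and the short roots trivial on $t^3$. As $|u|>p$, its
type is neither $A_1$ nor $A_1\times A_1$. So it has two nonproportional roots of equal length. If they are long, $t$
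is scalar; if they are short, $t^3=1$. Thus $x=1$.

Suppose $p=3$ and $x\neq1$. Then $x$ is not scalar, so no two nonproportional roots of $G_2$ of equal length are both
trivial on $x$. Hence the root system of $C_{\overline G}(x)$ lies in a subsystem of type $A_1^4$, and $|u|=3$. The
theorem is proved.
\end{prf}

For type $D_n$ and odd $p$, let $z_0$ generate the kernel of $\overline G\to SO_{2n}$. When $n=4$, we conjugate the
triple $(a_0,b_0,z)$ by an element of $\Gamma$ so that any involution of $\Gamma$ involved in it is the automorphism
$\gamma$ induced by a reflection.

\begin{cor}\label{c:main}
Let $S=S(a)$ be a simple symplectic or orthogonal group and $S\leqslant G\leqslant\Aut S$. For each coset
$C(a,b,z)\subseteq G$, define $f,e,a_0,b_0$ as in Theorem~{\rm\ref{t:desc}}. Then $\omega(G)$ consists of the divisors
of the numbers $mf/e$, where $m$ runs over the list indicated below. The lists of
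Theorems~{\rm\ref{t:sp}--\ref{t:tri}} are taken with $p^e$ in place of $q$, and with $\varepsilon=+$ exactly when
$a_0=\varphi^e$.
\begin{center}\upshape
\begin{tabular}{|c|l|l|}\hline
$|b_0|$&Conditions&List\\\hline
$1$&$z\in[Z,a_0]$&$\mu(S(a_0))$\\
$1$&$z\notin[Z,a_0]$, type $C_n$&Theorem \ref{t:sp}\\
$1$&$z\notin[Z,a_0]$, type $B_n$&Theorem \ref{t:orth}(a)\\
$1$&$z\notin[Z,a_0]$, type $D_n$, $z=z_0$&Theorem \ref{t:orth}(b)\\
$1$&$z\notin[Z,a_0]$, type $D_n$, $z\neq z_0$&Theorem \ref{t:orth}(c)\\
$2$&$p$ odd, $z\in\langle z_0\rangle$&Theorem \ref{t:orth}(d)\\
$2$&$p$ odd, $z\notin\langle z_0\rangle$&Theorem \ref{t:orth}(e)\\
$2$&$p=2$&Theorem \ref{t:even}\\
$3$&&Theorem \ref{t:tri}\\\hline
\end{tabular}
\end{center}
\end{cor}

In the first row, $S(a_0)$ is a symplectic or orthogonal group, a group ${}^3D_4$, or a Suzuki group. Its spectrum is
given in \cite{But10,Gr16}, \cite{GZ} or \cite{Suz} respectively.

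\begin{prf}
By Theorem~\ref{t:desc} it suffices to identify $\omega(C(a_0,b_0,z))$. If $b_0=1$, we have an inner-diagonal coset,
which is trivial exactly when $z\in[Z,a_0]$. If $|b_0|=3$, then $[Z,b_0]=Z$ and we may take $z=1$. For $p=2$ we have
$Z=1$.

There remains type $D_n$ with $p$ odd and $b_0\in\{1,\gamma\}$. The image $y$ in $GO_{2n}(\overline F_p)$ of an
element of the coset satisfies $y^{a_0}=y$ if $z\in\langle z_0\rangle$, and $y^{a_0}=-y$ otherwise. In the second case
$\sqrt\lambda\,y$ is a similarity over $F_{p^e}$ with nonsquare multiplier $\lambda$. It is proper exactly when
$b_0=1$. So each set in Theorem~\ref{t:orth}(c)--(e) is the union of the cosets for the two values of $z$ in one
class modulo $\langle z_0\rangle$. These cosets have the same spectrum. For $b_0=1$ they are conjugate under $\gamma$,
and for $b_0=\gamma$ we have $[Z,\gamma]=\langle z_0\rangle$.
\end{prf}

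\sect{Spectra of spin groups}

Let $q$ be odd. The finite spin group is the preimage of $\Omega(V)$ under $\overline G\to SO$. For semisimple
$h\in\Omega(V)$, let $o(h)$ be the larger of the orders of its two preimages. The spin group is described by the
numbers $|u|\,o(h)$, where $hu\in\Omega(V)$.

An involution whose $(-1)$-eigenspace has dimension $2r$ lifts to elements of order $4$ for odd $r$ and of order $2$
for even $r$. So if $h$ is a sum of blocks and an identity summand, and $d=[d_1,\dots,d_s]$, then
\begin{equation}\label{e:spin}
o(h)=\begin{cases}2d&\text{if $d$ is odd, or the blocks with largest $(d_i)_2$ have odd total size},\\
d&\text{otherwise}.\end{cases}
\end{equation}
Fix the underlying spaces of blocks of type $\pi$, and let the identity act on their orthogonal complement. Let
$T_\pi$ be the preimage of the group of all sums of such blocks with trivial spinor norm. It lies in a maximal torus
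of $\overline G$ and so is abelian. For type $D_n$, the next lemma can also be derived from \cite{Zav14}.

\begin{lemma}\label{l:torus}
The exponent of $T_\pi$ is $\Delta(\pi)$.
\end{lemma}

\begin{prf}
Only the $2$-part is in question. By (\ref{e:spin}), $o(h)$ always divides $M(\pi)$.

Let $\pi$ be uniform. A single block of level $N_i/2$ gives $o(h)=N_i$. The blocks with $(d_i)_2=(N_i)_2$ are those of
nontrivial spinor norm. Their number, and hence their total size, is even. So $o(h)$ divides $L(\pi)$.

If $\pi$ is special, then $d_1$ is any divisor of $N_1/2$, and $o(h)=[2,d_1]$. If all parts are even and negative, or
$\pi$ is empty, then $(M(\pi))_2=2$ and $z_0$ suffices.

In the remaining cases we give two blocks $i,j$ the levels $N_i,N_j$ and the others level $1$. If there is an even
positive part, take $(N_i)_2$ largest and any $j\neq i$. Then $(M(\pi))_2=(N_i)_2$ divides $o(h)$. Otherwise take an
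odd part $i$ with $(N_i)_2$ largest, and a part $j$ that is even or has the opposite sign. Then (\ref{e:spin}) gives
$(o(h))_2=2(N_i)_2=(M(\pi))_2$. The lemma is proved.
\end{prf}

\begin{theorem}\label{t:spin}
Let $q$ be odd.
\begin{itemize}
\item[{\rm(a)}] For $n\geqslant3$, the group $Spin_{2n+1}(q)$ is described by
\begin{itemize}
\item[$1)$] $\Delta(\pi)$, where $|\pi|=n$;
\item[$2)$] $p^k\Delta(\pi)$, where $|\pi|=n-l/2$.
\end{itemize}
\item[{\rm(b)}] For $n\geqslant4$, the group $Spin^\varepsilon_{2n}(q)$ is described by
\begin{itemize}
\item[$1)$] $\Delta(\pi)$, where $|\pi|=n$ and $\sgn\pi=\varepsilon$;
\item[$2)$] $p^k[\Delta(\pi),c]$, where $r=l/2+1$, $|\pi|=n-r$, $\epsilon=\varepsilon\sgn\pi$, and
$$c=\begin{cases}4/(2,r)&\text{if }4\mid q^r-\epsilon,\\(\Delta(\pi+(r,\epsilon)))_2&\text{otherwise};\end{cases}$$
\item[$3)$] $p[q\pm1,\Delta(\pi)]$, where $|\pi|=n-2$ and $\sgn\pi=\varepsilon$.
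\end{itemize}
\end{itemize}
\end{theorem}

\begin{prf}
By Lemmas~\ref{l:dec} and~\ref{l:torus}, the items 1) describe the semisimple elements. For (a2), multiply an element
of $T_\pi$ by an element of order $p^k$ acting on the complement of dimension $l+1$. For (b3), enlarge $T_\pi$ by the
preimages of all doubled blocks of type $(1,\pm)$. By (\ref{e:spin}) the resulting abelian group has exponent
$[q\mp1,\Delta(\pi)]$, and it commutes with an element of order $p$.

For (b2), let $W$ be the complement to blocks of type $\pi$. It has dimension $2r$ and sign $\epsilon$. Let $R$ be the
preimage of the group of those elements $\pm1_W\oplus h_1$, with $h_1$ of type $\pi$, that lie in $\Omega(V)$. Then
$R$ is abelian and commutes with an element of order $p^k$. Regard $-1_W$ as a block of type $(r,\epsilon)$ and level
$2$. If $4\mid q^r-\epsilon$, its spinor norm is trivial. Then $R$ is generated by $T_\pi$ and an element of order
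$4/(2,r)$. Otherwise $R$ has the Sylow $2$-subgroup of $T_{\pi+(r,\epsilon)}$ and the odd part of $T_\pi$. In both
cases the exponent of $R$ is $[\Delta(\pi),c]$.

Now let $hu\in\Omega(V)$ with $|u|=p^k$. Consider case (B). In even dimension, the preimages of $h$ lie in a group $R$
as above. In odd dimension with eigenvalue $1$, they lie in some $T_\pi$ with $|\pi|=n-l/2$. In odd dimension with
eigenvalue $-1$, delete $l/2+1$ blocks of level $2$, and let $\rho$ be the type of the rest. By (\ref{e:spin}), $o(h)$
divides $[4,M(\rho)]$. By Lemma~\ref{l:mono}, it divides $\Delta(\rho+(1,\pm))$ for one of the signs, which leads
to (a2).

In case (A), write $h=h_0h_1$, where $h_0$ is the sum of the $l$ equal blocks and $h_1$ has type $\rho$. Both factors
have trivial spinor norm, and their preimages commute. By (\ref{e:spin}), $o(h_0)$ divides $N=q^m-\epsilon$. So $o(h)$
divides $[N,\Delta(\rho)]$. Put $\pi=\rho+(m,\epsilon)$. If $\pi$ is special, replace it by $\{(1,+),(1,-)\}$ when
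$m=2$, and by $\pi+(1,+)$ when $m\geqslant4$. Then $[N,\Delta(\rho)]$ divides $\Delta(\pi)$ in all cases.

If $(l,m)\neq(2,1)$, then $|\pi|\leqslant n-l/2-1$. This follows from (\ref{e:room}) and from
$(l-1)m\geqslant l/2+2$ for $m\geqslant4$. So we get (a2) or (b2). If $(l,m)=(2,1)$, then $|\pi|=n-1$, and we get
(a2) or (b3). The theorem is proved.
\end{prf}

\begin{cor}
Let $q$ be odd, $n\geqslant4$ be even, and $z\in Z\setminus\langle z_0\rangle$. The half-spin group
$Spin^+_{2n}(q)/\langle z\rangle$ has the same spectrum as $Spin^+_{2n}(q)$.
\end{cor}

\begin{prf}
A cyclic subgroup contains at most one of the involutions $z$ and $zz_0$, and $\gamma$ interchanges them. So every
cyclic subgroup, or its image under $\gamma$, embeds in the quotient.
\end{prf}

\sect{The size of the description}

\begin{theorem}\label{t:size}
Let $G$ be one of the almost simple or spin groups above, of rank $n$ over a field of order $q=p^f$. There are
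absolute constants $c_1,c_2>0$ such that
$$c_1\,2^{3\sqrt n/8}\leqslant|\mu(G)|\leqslant f\,2^{c_2\sqrt n}.$$
Given the parameters of $G$, the set $\mu(G)$ can be generated in time polynomial in its length.
\end{theorem}

\begin{prf}
Let $S$ be the nonabelian composition factor of $G$. The order of $\operatorname{Out}S$ divides $24f$. The number of
signed partitions of size at most $n$ is $2^{O(\sqrt n)}$. This bounds the length of each list and gives the upper
estimate.

Put $m=\lceil4\sqrt n\,\rceil$ and $j=\lfloor(n-1)/(2m)\rfloor$. We may assume $j\geqslant1$. For $m<i\leqslant2m$,
Zsigmondy's theorem gives a prime $r_i$ modulo which $p$ has order $2fi$. This prime divides $q^i+1$ and does not
divide $24f$. It can divide $q^t\pm1$ only if $i\mid t$.

Any $j$ of the indices $i$ have sum at most $n-1$. Complete the parts $(i,-)$ to a signed partition of $n$ with the
required sign. The corresponding torus shows that the product of these $j$ primes lies in $\omega(G)$. Since
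$m\geqslant32j$, there are $\binom mj\geqslant2^{5j}$ such products.

Conversely, any product of the primes $r_i$ lying in $\omega(G)$ is the order of a semisimple element of $S$. So it
divides some $L(\pi)$ with $|\pi|=n$. An integer $t$ has fewer than $t/m$ divisors exceeding $m$. Hence an element of
$\mu(G)$ is divisible by at most $n/m\leqslant2j+2$ of the primes, and so by at most $2^{2j+2}$ of the products.
Therefore $|\mu(G)|\geqslant2^{3j-2}$, where $j=\sqrt n/8+O(1)$.

To generate $\mu(G)$, write out the lists and discard the nonmaximal numbers. This takes time polynomial in
$2^{\sqrt n}$ and $\log q$. The output has at least $c_12^{3\sqrt n/8}$ entries, one of which is at least $(q-1)/2$.
The theorem is proved.
\end{prf}

The same proof works for the simple linear and unitary groups, with the lists of \cite{But08} and with primitive prime
divisors of $(\pm q)^i-1$. The simple exceptional groups have lists of bounded length (see \cite{But21}). So $\mu(S)$
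can be generated in polynomial time for every simple group $S$ of Lie type.

\end{document}
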